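\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\sa}{\mathsf a}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\title{Beyond the Bramson delay:\\ complete asymptotics of the cane toads front}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouin, Henderson and Ryzhik located the front of the non-local cane toads equation with bounded traits up to an $O(1)$ error. We show that its position and its shape have asymptotic expansions to all orders, for every trait interval, and we compute the universal corrections of size $t^{-1/2}$ and $t^{-1}\log t$. The distance from the solution to the translates of the travelling wave is asymptotic to $C_*/t$, with $C_*>0$ independent of the data. We also characterize the initial data for which the Bramson delay holds. The proofs rest on a Liouville theorem that takes the place of the comparison principle.
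\end{abstract}

\section{Introduction}

\subsection*{The cane toads equation}

The toads found at the edge of the Australian invasion are those that disperse best~\cite{Phillips}. In the model of~\cite{BCMV}, the diffusivity $\theta$ is an inherited trait subject to mutations, and the density $n(t,x,\theta)$ solves
\begin{equation}\label{toads}
n_t=\theta n_{xx}+n_{\theta\theta}+n(1-\rho),\qquad \rho(t,x)=\int_\Theta n(t,x,\theta)\,d\theta ,
\end{equation}
for $x\in\R$ and $\theta\in\Theta=[a,b]$, where $0<a<b<\infty$. This equation, and every equation below, carries Neumann conditions at $\theta=a,b$. Other growth and mutation rates reduce to \eqref{toads} by scaling. The initial condition $n_0$ is always bounded, non-negative and non-zero.

Let $\mu(\kappa)$ and $Q_\kappa>0$ be the principal Neumann eigenvalue and eigenfunction of
\[
Q_\kappa''+\kappa^2\theta Q_\kappa=\mu(\kappa)Q_\kappa,\qquad Q_\kappa(b)=1,
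\]
and define $c$, $\lambda$, $Q$ and $D$ by
\[
c=\min_{\kappa>0}\frac{1+\mu(\kappa)}{\kappa}=\frac{1+\mu(\lambda)}{\lambda},\qquad Q=Q_\lambda,\qquad D=\frac{\mu''(\lambda)}2>0 .
\]
Thus $c$ and $\lambda$ are the constants $c^*$ and $\lambda^*$ of~\cite{BHR}. Bouin and Calvez~\cite{BC} proved that \eqref{toads} has a bounded positive solution $\phi(x-ct,\theta)$ with $\liminf_{\xi\to-\infty}\phi>0$ and $\phi(+\infty,\cdot)=0$. We write $\rho_\phi=\int_\Theta\phi\,d\theta$. As we show in Section~\ref{s:wave}, the wave can be translated so that
\begin{equation}\label{tail}
\phi(\xi,\theta)=(\xi+O(1))e^{-\lambda\xi}Q(\theta)\quad\text{as }\xi\to+\infty,
\end{equation}
and we fix this translate.

\subsection*{The position of the front}

For $u_t=u_{xx}+u(1-u)$ with steep data, the solution converges to a wave located at
\begin{equation}\label{kpp}
2t-\frac32\log t+x_\infty-\frac{3\sqrt\pi}{\sqrt t}+\frac98(5-6\log2)\frac{\log t}t+O\Big(\frac1t\Big).
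\end{equation}
The logarithm and the constant are due to Bramson~\cite{Bramson}. The next term was predicted by Ebert and van Saarloos~\cite{EvS} and proved by Nolen, Roquejoffre and Ryzhik~\cite{NRR2}. The last one was found by Berestycki, Brunet and Derrida~\cite{BBD1,BBD2} and proved by Graham~\cite{Graham}, who also derived formally an expansion to all orders. These proofs use the comparison principle. For a class of equations without it, Avery and Scheel~\cite{AS} obtained the logarithmic delay for open sets of data, under a spectral stability assumption.

Equation \eqref{toads} has no comparison principle. That its solutions spread at speed $c$ follows from the work of Turanova~\cite{Turanova}. The main theorem of Bouin, Henderson and Ryzhik~\cite{BHR} is that, if $n_0$ vanishes for large $x$, then all levels below an unspecified threshold are located at
\[
ct-\frac3{2\lambda}\log t+O(1).
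\]
They trap $n$ between the solutions of two different local equations, so their method does not see the shape of the front or anything below $O(1)$. Later, Girardin and Griette~\cite{GG} showed that the waves tend to $1/|\Theta|$ at $-\infty$.

\subsection*{The main results}

The assumptions concern the moments
\begin{equation}\label{mom}
\int_{\R\times\Theta}(1+x_+)^m e^{\lambda x}n_0(x,\theta)\,dxd\theta<\infty .
\end{equation}
The data of~\cite{BHR} satisfy \eqref{mom} for every $m$. No restriction is put on $a$ and $b$.

\begin{theorem}\label{t:main}
Assume \eqref{mom} for every $m$, and set
\[
B=\frac{9}{8\lambda^3D}\Big(5-6\log2+\frac{\lambda\mu'''(\lambda)}{6D}\Big).
\]
There is a function $X(t)$ such that, as $t\to+\infty$,
\begin{align}
X(t)&\sim ct-\frac3{2\lambda}\log t+x_\infty-\frac{3\sqrt\pi}{\lambda^2\sqrt{Dt}}+\frac{B\log t+x_1}{t}+\sum_{j\ge3}\frac{p_j(\log t)}{t^{j/2}},\label{X}\\
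n(t,X(t)+\xi,\theta)&\sim\phi(\xi,\theta)+\frac{\phi_1(\xi,\theta)}t+\sum_{j\ge3}\frac{P_j(\log t,\xi,\theta)}{t^{j/2}},\label{shape}
\end{align}
uniformly in $\xi\ge-X(t)$ and $\theta\in\Theta$. Here $x_\infty$ and $x_1$ are constants, the $p_j$ are polynomials, and the $P_j$ are polynomials in $\log t$ with bounded coefficients. The function $\phi_1$ is bounded and does not depend on $n_0$.
\end{theorem}

The sign $\sim$ means that keeping the terms $j<J$ leaves an error $O(t^{-J/2+\eps})$, for all $J\ge3$ and $\eps>0$. With $\mu(\kappa)=\kappa^2$, formula \eqref{X} reduces to \eqref{kpp}.

By \eqref{shape}, in $x\ge0$ every level $\rho=h\in(0,1)$ stays within $O(1)$ of $X(t)$. If $\rho_\phi'\neq0$ at the largest root $\xi_h$ of $\rho_\phi=h$, which holds for almost every $h$, then the rightmost point of this level is $X(t)+\xi_h+O(1/t)$. No other choice of shift improves the rate $1/t$.

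\begin{theorem}\label{t:rate}
There is $C_*>0$, depending only on $\Theta$, such that under the assumptions of Theorem~\ref{t:main},
\[
\lim_{t\to+\infty}\ t\,\inf_{h\in\R}\ \sup_{x\ge0,\ \theta\in\Theta}|n(t,x,\theta)-\phi(x-h,\theta)|=C_* .
\]
\end{theorem}

The next result gives the exact class of data for which the delay of~\cite{BHR} holds. We set
\[
\sigma_0(t)=-\frac3{2\lambda}\log t .
\]

\begin{theorem}\label{t:iff}
The following are equivalent.
\begin{itemize}
\item[(i)] Condition \eqref{mom} holds with $m=1$.
\item[(ii)] $\lim_{N\to\infty}\limsup_{t\to\infty}\sup\{n(t,x,\theta):x\ge ct+\sigma_0(t)+N,\ \theta\in\Theta\}=0$.
\item[(iii)] For some $x_\infty$, $n(t,x,\theta)-\phi(x-ct-\sigma_0(t)-x_\infty,\theta)\to0$ uniformly in $x\ge0$, $\theta\in\Theta$.
\end{itemize}
\end{theorem}

\subsubsection*{A Liouville theorem}

In the variable $\xi=x-ct$, equation \eqref{toads} and its linearization at $\phi$ are $n_t=Ln-\rho n$ and $w_t=\cT w$, where
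\[
L=\theta\partial_\xi^2+c\partial_\xi+\partial_\theta^2+1,\qquad \cT w=Lw-\rho_\phi w-\phi W,\qquad W=\int_\Theta w\,d\theta .
\]
A solution is called ancient if it is defined for all $t\le0$.

\begin{theorem}\label{t:liou}
(i) If $n\ge0$ is a bounded ancient solution of $n_t=Ln-\rho n$ and $|n-\phi|\le Ce^{-\lambda\xi}$, then $n=\phi$.

(ii) If $w$ is an ancient solution of $w_t=\cT w$ and $|w|\le C(1+\xi_+)^\beta e^{-\lambda\xi_+}$ with $\beta<1$, then $w=0$.
\end{theorem}

The proof uses a relative entropy, in the spirit of~\cite{MMP}. Such entropies have been applied to waves of non-cooperative systems with equal diffusivities~\cite{GS}. Here the diffusivities differ, so the natural weight depends on $\theta$ and the competition term has no sign. We handle this in one way when $|\Theta|\le64$ and in another when $|\Theta|\ge64$.

Section~\ref{s:pre} collects linear estimates, and Section~\ref{s:liou} proves Theorem~\ref{t:liou}. Theorem~\ref{t:iff} is proved in Section~\ref{s:conv}, and Theorems~\ref{t:main} and~\ref{t:rate} in Section~\ref{s:exp}. The construction of a weight, which is the most computational step, is left to Section~\ref{s:weight}.

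\section{The linearized problem and the travelling wave}\label{s:pre}

\subsection{The leading edge as a diffusion}

Set $q=\int_\Theta Q^2$, $\theta_*=q^{-1}\int_\Theta\theta Q^2$, $\theta_0=\mu(\lambda)/\lambda^2$ and $V=\lambda^2(\theta-\theta_0)$. By~\cite[Section 2]{BC}, $Q$ is increasing and
\begin{equation}\label{spec}
\tfrac12(a+b)\le\theta_0\le\theta_*\le b,\qquad c=2\lambda\theta_*,\qquad \lambda^2(2\theta_*-\theta_0)=1 .
\end{equation}
Hence $\max V<\lambda^2\theta_0\le1$. Also $c\le2\sqrt b$, because $\mu(\kappa)\le b\kappa^2$. Define
\[
\cA=e^{\lambda\xi}Le^{-\lambda\xi}=\theta\partial_\xi^2+(c-2\lambda\theta)\partial_\xi+\partial_\theta^2+V,\qquad \cG=Q^{-1}\cA Q,\qquad d\Pi=Q^2d\xi d\theta .
\]
Then $z=e^{\lambda\xi}n/Q$ solves $z_t=\cG z-\rho z$. The adjoint $\cG^*$ in $L^2(\Pi)$ is obtained by changing $\xi$ to $-\xi$, and $\cG1=\cG^*1=0$. Let
\[
\chi=\partial_\kappa\log Q_\kappa|_{\kappa=\lambda},\qquad y=\xi-\chi(\theta),\qquad y^*=\xi+\chi(\theta),\qquad \sa=\theta+\chi'(\theta)^2\ge a,
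\]
and $\omega(k)=1+\mu(\lambda+k)-c(\lambda+k)=Dk^2+O(k^3)$. The function $e^{\omega(k)t-k\xi}Q_{\lambda+k}/Q$ solves $u_t=\cG u$. Differentiating it once and twice at $k=0$, we get $\cG y=0$ and, for any $f$,
\begin{equation}\label{harm}
\cG f(y)=\sa f''(y),\qquad \cG^*f(y^*)=\sa f''(y^*),\qquad \int_\Theta\sa Q^2d\theta=Dq .
\end{equation}

The function $S(\theta)=\int_a^\theta(c-2\lambda\eta)Q^2d\eta$ vanishes at $a$ and $b$, and
\[
Q^2\cG u=\partial_\xi(\theta Q^2u_\xi-Su_\theta)+\partial_\theta(Q^2u_\theta+Su_\xi).
\]
After even reflections in $\theta$ and the change of variable $d\theta'=Q^2d\theta$, the equation $u_t=\cG u$ is therefore uniformly parabolic on $\R^2$, in divergence form and with no lower order terms. The Gaussian bounds, the Harnack inequality and the H\"older estimate~\cite{Aronson,Moser} thus hold at all scales. In particular,
\begin{equation}\label{nash}
\|e^{t\cG}\|_{L^1(\Pi)\to L^\infty}\le Ct^{-1/2}\quad\text{for }t\ge1/3 .
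\end{equation}
Moreover, there is $\alpha_0>0$ such that, if $u_t=\cG u$ and $|u|\le1$ for $-R^2<t\le0$ and $|\xi|<R$, then in the cylinder of half this size
\begin{equation}\label{holder}
[u]_{C^{\alpha_0/2,\alpha_0}}\le CR^{-\alpha_0},\qquad |\partial_t^ju|\le C_jR^{-2j}.
\end{equation}
The second bound follows by applying the first one repeatedly to difference quotients in $t$.

\begin{lemma}\label{l:G}
There is $\delta\in(0,\lambda/4]$ such that, if $v$ and $\cG v$ are $O(e^{\delta\xi})$ on $\R\times\Theta$, then $\sup e^{-\delta\xi}|v|\le C\sup e^{-\delta\xi}|\cG v|$. If $\cG v$ also decays exponentially at $+\infty$, then
\[
v=\frac{\xi_+}{Dq}\int\cG v\,d\Pi+O(1).
\]
\end{lemma}

\begin{proof}
Let $\bar v(s)=\int_\Theta\sa Q^2v(s-\chi,\theta)d\theta$. By \eqref{harm}, $\bar v''(s)=\int_\Theta Q^2(\cG v)(s-\chi,\theta)d\theta$. On $|\xi-s|\le R$, the function $v$ differs from a solution of $\cG u=0$ by at most $C_R\sup|\cG v|$. So, for $R$ large and fixed, \eqref{holder} gives
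\begin{equation}\label{osc}
\max_\theta|v(s,\theta)|\le C|\bar v(s)|+\frac14\sup_{|\xi-s|\le R}|v|+C\sup_{|\xi-s|\le R}|\cG v| .
\end{equation}
Take $\delta$ with $e^{\delta R}\le2$. Integrating $\bar v''$ twice from $-\infty$ and using \eqref{osc} proves the first claim. For the second, we subtract from $v$ a multiple of a smooth function equal to $y_+$ for $|y|\ge1$, and so reduce to $\int\cG v\,d\Pi=0$. Then $\bar v$ is bounded, and iterating \eqref{osc} shows that $v$ is bounded.
\end{proof}

\subsection{A bound on the total density}

Let $H_\Sigma(x)=(4\pi\Sigma)^{-1/2}e^{-x^2/4\Sigma}$, and define $K(s)\ge1$ by
\[
K(s)^2=\min\Big\{\frac ba,\ 4b\Big(\frac1{|\Theta|}+\frac2{\sqrt{\pi s}}\Big)\Big\}.
\]

\begin{lemma}\label{l:rho}
There are kernels $0\le k_s\le K(s)H_{bs}$ such that each bounded ancient solution $n\ge0$ of \eqref{toads} satisfies, for all $\kappa>0$,
\begin{equation}\label{duh}
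\rho(t,\cdot)\le\int_0^\infty e^{-\kappa s}\,k_s*\big[\rho(1+\kappa-\rho)_+\big](t-s,\cdot)\,ds .
\end{equation}
If $|\Theta|\le64$, then $\rho\le3$.
\end{lemma}

\begin{proof}
Let $\theta_s$ be the reflected Brownian motion in $\Theta$ with generator $\partial_\theta^2$, started at $\eta$, and let $\Sigma_s=\int_0^s\theta_rdr\in[as,bs]$. The fundamental solution of $\partial_t-\theta\partial_x^2-\partial_\theta^2$ with pole $(0,\eta)$ has $\theta$-integral $\mathbb E_\eta H_{\Sigma_s}(x)$. Duhamel's formula gives \eqref{duh} with $k_s=\sup_\eta\mathbb E_\eta H_{\Sigma_s}$.

By its cosine series, the density of $\theta_r$ is at most $h_r=|\Theta|^{-1}+(\pi r)^{-1/2}$. Hence $\mathbb E\,\theta_r^{-1/2}\le2\sqrt{h_r}$. Two applications of Jensen's inequality give $\mathbb E(bs/\Sigma_s)^{1/2}\le K(s)$, and so $k_s\le K(s)H_{bs}$.

We also have $k_s\le H_{bs}$ for $x^2\ge2bs$, and $k_s\le\min\{K(s)(4\pi bs)^{-1/2},(2\pi e)^{-1/2}|x|^{-1}\}$ everywhere. Integration yields $\|k_s\|_1\le1.05+0.49\log K(s)$. If $|\Theta|\le64$, then either $b\le2a$, or $b\le2|\Theta|\le128$. In both cases $\int_0^\infty e^{-s}K^2ds\le1032$. Now \eqref{duh} with $\kappa=1$ gives $\rho\le1.05+0.245\log1032<3$.
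\end{proof}

The same formula, started at $t=0$, bounds $\rho$ for the Cauchy problem. As $n(t+1,\cdot)\le C\sup\rho(t,\cdot)$, we recover that $n$ is bounded~\cite{Turanova}. Parabolic regularity then gives, for $t\ge2$,
\begin{equation}\label{reg}
|\partial_t^j\partial_x^kn(t,x,\theta)|\le C_{jk}\sup\nolimits_{[t-1,t]\times[x-1,x+1]\times\Theta}n .
\end{equation}

\subsection{The two ends of the wave}\label{s:wave}

Let $\bar n=1/|\Theta|$. The next lemma uses the entropy of~\cite{BNPR,GG}.

\begin{lemma}\label{l:wake}
If $n$ solves \eqref{toads} and $\eps\le n\le1/\eps$ on $[t-R,t]\times[x-R,x+R]\times\Theta$, then $|n(t,x,\cdot)-\bar n|\le C_\eps e^{-R/C_\eps}$. Every bounded ancient solution of $w_t=\theta w_{xx}+w_{\theta\theta}-\bar nW$ is zero.
\end{lemma}

\begin{proof}
The function $E=n-\bar n-\bar n\log(n/\bar n)$ is comparable to $(n-\bar n)^2$. By the Poincar\'e inequality,
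\[
\partial_t\int_\Theta E-\partial_x^2\int_\Theta\theta E\le-\bar n\int_\Theta\frac{n_\theta^2}{n^2}-(\rho-1)^2\le-\frac1{C_\eps}\int_\Theta E .
\]
Test this against $1/\cosh(\eta(\cdot-x))$, with $\eta$ small, cut off near $x\pm R$. Gronwall's lemma gives the bound in $L^2$ near $x$, and the gradient estimate makes it pointwise. For $w$, repeat the argument with $E=w^2$.
\end{proof}

In particular, $\phi\to\bar n$ exponentially at $-\infty$. At the other end, $Z=e^{\lambda\xi}\phi/Q$ solves $\cG Z=\rho_\phi Z$. Any limit of $Z(\cdot+\xi_j,\cdot)/Z(\xi_j,a)$ with $\xi_j\to+\infty$ is a positive solution of $\cG u=0$, so it is constant by the Harnack inequality. Thus $Z_\xi/Z\to0$, and $\rho_\phi Z$ decays exponentially. Lemma~\ref{l:G} gives $Z=\kappa\xi_++O(1)$ with $\kappa>0$, which is \eqref{tail} after a translation.

\section{A Liouville theorem near the travelling wave}\label{s:liou}

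In this section, we prove Theorem~\ref{t:liou}. Part (ii) reduces to $\beta=0$. Indeed, $v=e^{\lambda\xi}w/Q$ satisfies $|v_t-\cG v|\le Ce^{-\lambda y/2}$ for $y>0$. The maximum principle on long strips $0<y<R$ gives $|v|\le C'(2-e^{-\lambda y/2})+\eps y$ for each $\eps>0$.

\subsection{The entropy inequalities}

In case (i), let $w=n-\phi$, $\bar\rho=(\rho+\rho_\phi)/2$ and $E=e^{\lambda\xi}(\sqrt n-\sqrt\phi)^2$. In case (ii), let $\bar\rho=\rho_\phi$ and $E=e^{\lambda\xi}w^2/(4\phi)$. In both cases $e^{-\lambda\xi}E$ is a convex function of $(w,\phi)$, homogeneous of degree one. Therefore
\begin{equation}\label{E}
E_t\le\cA E+\cR,\qquad \cR=-\bar\rho E-\tfrac12e^{\lambda\xi}wW .
\end{equation}
By \eqref{tail}, the hypotheses and the Cauchy--Schwarz inequality,
\begin{equation}\label{Ebd}
E\le C\min\Big\{e^{\lambda\xi},\frac1{1+\xi_+}\Big\},\qquad \int_\Theta|\cR|\le C\rho_\phi\int_\Theta E .
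\end{equation}

\begin{lemma}\label{l:alg}
Fix $(t,\xi)$, a function $\psi(\theta)$ and a number $m>0$. Then
\begin{align}
\int_\Theta\psi\cR&\le\bar\rho\int_\Theta\Big(\frac{(\psi-m)^2}{2m}-\psi\Big)E,\label{algA}\\
\int_\Theta\psi\cR&\le\rho_\phi\int_\Theta\Big(\frac14-\psi\Big)E\qquad\text{if }0\le\psi\le1 .\label{algB}
\end{align}
\end{lemma}

\begin{proof}
Case (ii) follows from case (i) by taking $n=\phi+\eps w$ and letting $\eps\to0$. We drop the common factor $e^{\lambda\xi}$. Since $w^2\le2(n+\phi)E$,
\[
-\frac W2\int\psi w=-\frac m2W^2-\frac W2\int(\psi-m)w\le\frac1{8m}\Big(\int(\psi-m)w\Big)^2\le\frac{\bar\rho}{2m}\int(\psi-m)^2E .
\]
This is \eqref{algA}. Next, let $f=\sqrt n$ and $h=\sqrt n-\sqrt\phi$. Then $\cR=-\rho_\phi h^2-Wfh$ and, in $L^2(\Theta)$, $2\langle f,h\rangle=W+\|h\|^2$. As $|\psi-\frac12|\le\frac12$,
\[
-W\langle\psi f,h\rangle\le-\frac{W^2}4-\frac W4\|h\|^2+\frac{|W|}2\|f\|\|h\|\le\frac{\|f\|^2-W}4\|h\|^2=\frac{\rho_\phi}4\|h\|^2 .\qedhere
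\]
\end{proof}

\subsection{The case $|\Theta|\le64$}

Here we use $E$ as its own weight. We claim that if $F\ge0$ is smooth on $\Theta$ and $\max F=3m>0$, then
\begin{equation}\label{MM}
\int_\Theta g(F)\le\frac13\int_\Theta F_\theta^2,\qquad g(F)=\frac F{2m}\Big(F-\frac m3\Big)(F-3m).
\end{equation}
By homogeneity, take $m=1$. We have $g\le0$ on $[\frac13,3]$ and $g\le0.04$ on $[0,\frac13]$. There is nothing to prove if $F\ge\frac13$. Otherwise $F$ crosses the whole interval $[\frac13,3]$, and
\[
\int_\Theta\Big(\frac13F_\theta^2+g_-(F)\Big)\ge\sqrt{\frac23}\int_{1/3}^3\sqrt s\,\sqrt{(s-\tfrac13)(3-s)}\,ds\ge\frac{16\sqrt2\,\pi}{27}>2.6>\int_\Theta g_+(F).
\]
In the second step we bounded $\sqrt s$ below by its chord. This proves \eqref{MM}.

Apply \eqref{algA} with $\psi=E(t,\xi,\cdot)$ and $3m=\max_\theta E$. We get
\[
\int_\Theta E\cR\le\bar\rho\int_\Theta\Big(g(E)-\frac{E^2}3\Big)\le\frac{\bar\rho}3\int_\Theta(E_\theta^2-VE^2)-\frac{\bar\rho}3\int_\Theta(1-V)E^2 .
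\]
The form $\int_\Theta(E_\theta^2-VE^2)$ is non-negative because $Q''+VQ=0$, and $\bar\rho\le3$ by Lemma~\ref{l:rho}. Multiplying \eqref{E} by $E$ and integrating, we conclude that
\[
\frac d{dt}\iint E^2\le-\frac1C\iint\rho_\phi E^2 .
\]
By \eqref{Ebd}, $E^2$ is dominated by a fixed integrable function. So $\iint\rho_\phi E^2\to0$ along a sequence $t_j\to-\infty$, and then $\iint E^2\to0$ along it as well. As $\iint E^2$ is non-increasing, $E=0$.

\subsection{The case $|\Theta|\ge64$}

Now we need a weight adapted to $\rho_\phi$. It is constructed in Section~\ref{s:weight}.

\begin{prop}\label{p:weight}
If $|\Theta|\ge64$, there is a Lipschitz function $\Psi(\xi,\theta)$ with $0<\inf\Psi\le\Psi\le1$, such that $\Psi-Q$ and $\Psi_\xi$ decay exponentially at $+\infty$, and
\[
\iint\Psi\,\cA F\le\iint\rho_\phi(\Psi-0.251)F
\]
for all smooth compactly supported $F\ge0$ that satisfy the Neumann conditions.
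\end{prop}

With \eqref{algB}, this says formally that $I(t)=\iint\Psi E$ decreases. We first show that $I$ is finite. Let $\zeta(s)=1-s_+^2/2$ for $s\le1$ and $\zeta(s)=(2-s)_+^2/2$ for $s\ge1$, and set
\[
I_R(t)=\iint\big[\Psi-Q+Q\zeta(y^*/R)\big]E .
\]
The integrand decays exponentially at both ends. By \eqref{harm}, \eqref{E}, \eqref{algB} and Proposition~\ref{p:weight},
\[
I_R'\le-10^{-3}\iint\rho_\phi E+\iint Q\big(1-\zeta(y^*/R)\big)|\cR|+\frac1{R^2}\iint\sa Q\zeta''(y^*/R)E .
\]
By \eqref{Ebd}, the second term is $O(R^{-2})$, and so is the part $R<y^*<2R$ of the third. Moreover $I_R=\iint_{0<y^*<R}Q\zeta(y^*/R)E+O(1)$. Hence
\[
I_R'\le-10^{-3}\iint\rho_\phi E+R^{-2}(C-aI_R),
\]
with $C$ independent of $R$. Since $I_R$ is bounded on $(-\infty,0]$, this forces $I_R\le C/a$. Letting $R\to\infty$, we find that $I$ is bounded and non-increasing, and that $\int_{-\infty}^0\iint\rho_\phi E<\infty$.

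Finally, for $s<t$,
\[
\frac{E(t)}Q\le e^{(t-s)\cG}\frac{E(s)}Q+\int_s^te^{(t-s')\cG}\frac{|\cR(s')|}Q\,ds' .
\]
The first term tends to zero uniformly as $s\to-\infty$, by \eqref{nash}. Integrating what remains against $\Pi$ gives $I(t)\le C\int_{-\infty}^t\iint\rho_\phi E$. Thus $I(-\infty)=0$, so $E=0$. This completes the proof of Theorem~\ref{t:liou}.\qed

\section{The convergence to the travelling wave}\label{s:conv}

\subsection{The solution ahead of the front}

As in~\cite{NRR1}, the shift is read off at distance $\sqrt t$ from the front. The following statement is linear.

\begin{prop}\label{p:outer}
Let $z$ solve $z_t=\cG z-\varrho z$, with $\varrho\ge0$ bounded. Suppose that $0\le z\le Ce^{\lambda\xi}$ and $\int(1+\xi_+)z(0)d\Pi<\infty$. Then
\begin{equation}\label{U}
z\le Ct^{-3/2}\big(1+(\xi-\sigma_0(t))_+\big)\quad\text{for }t\ge2 .
\end{equation}
Suppose also that $\varrho\le C_1e^{-(\xi-\sigma_0(t))/C_1}$ for $t\ge t_1\ge2$. Then there is $A$ such that every locally uniform limit $u$ of $t_j^{3/2}z(t+t_j,\xi+\sigma_0(t_j),\theta)$, with $t_j\to\infty$, satisfies $|u-A\xi_+|\le C$. Moreover,
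\begin{equation}\label{A}
A\ge C_2^{-1}\int(\xi-C_2)_+z(t_1)\,d\Pi,
\end{equation}
where $C_2$ depends only on $C_1$ and $\Theta$.
\end{prop}

\begin{proof}
By \eqref{harm}, for a Lipschitz, piecewise smooth $f(t,s)$,
\begin{equation}\label{test}
\frac d{dt}\int f(t,y^*)z\,d\Pi=\int(f_t+\sa f_{ss}-\varrho f)z\,d\Pi .
\end{equation}
A corner of $f$ at $s=h$ contributes at most $C\sup_{y^*=h}z$.

\emph{Step 1: the upper bound.} The function $\Phi(t,s)=\operatorname{erf}(s_+/\sqrt{4at})$ satisfies $\Phi_t\ge\sa\Phi_{ss}$ for $s>0$. So $\Phi(t,y-h)$ and $\Phi(t,y^*-h+2\|\chi\|_\infty)$ bound the solutions with initial value $1$ of the Dirichlet problems for $\cG$ and $\cG^*$ in $\{y>h\}$. Split a time $t\ge1$ into three equal parts and use \eqref{nash} for the middle one. The Dirichlet kernel is then at most $Ct^{-3/2}(y-h)(1+y'-h)$. By the maximum principle,
\begin{equation}\label{dir}
z(t)\le Ce^{\lambda h}+Ct^{-3/2}(y-h)_+\int_{y'>h}(1+y'-h)z(t/2)\,d\Pi .
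\end{equation}
Use \eqref{test} on $[0,T]$ with $f=\Phi(T+1-t,s+\frac2\lambda\log T)$. This gives $\int z(T)d\Pi\le CT^{-1/2}\log T$. Next use \eqref{test} with $f=(s-\sigma_0(t))_+$. Its right side is at most $Ct^{-3/2}\log t$, so $\int(y^*-\sigma_0)_+z\,d\Pi$ is bounded. Now \eqref{dir} with $h=\sigma_0(t)$ gives \eqref{U}.

\emph{Step 2: the first moment.} Let $M(t)=\int y_+^*z\,d\Pi$. By \eqref{U} and \eqref{test}, $M'=O(t^{-3/2}\log t)$, so $M$ has a limit $M_\infty$. Set $A=M_\infty/(2\sqrt\pi D^{3/2}q)$. For $s_1$ large, depending on $C_1$ and $\Theta$, the function
\begin{equation}\label{f0}
f_0(s)=(s-s_1+e^{-s_+/2C_1})_+
\end{equation}
satisfies $\sa f_0''\ge C_1e^{-\xi/C_1}f_0$, both at $s=y$ and at $s=y^*$. Hence $\int f_0(y^*)z\,d\Pi$ is non-decreasing for $t\ge t_1$, and \eqref{A} follows.

\emph{Step 3: the diffusive scale.} For $\xi\ge\eps\sqrt T$ and $t$ of order $T$, the term $\varrho z$ is smaller than any power of $T$. By \eqref{U} and \eqref{holder}, the functions $Tz(Ts,\sqrt TY,\theta)$ converge along subsequences, locally uniformly in $s,Y>0$, to a limit $z^\infty(s,Y)$ independent of $\theta$.

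Apply \eqref{test} to $\sqrt T\sin(ky^*_+/\sqrt T)$ on the time interval $[t_2,Ts]$. The corner and the absorption contribute $O(t_2^{-1/2}\log t_2)$, and the bound on $M$ controls the region of large $Y$. Let $T\to\infty$ and then $t_2\to\infty$. By \eqref{harm}, $J(s)=q\int_0^\infty\sin(kY)z^\infty dY$ satisfies $J(s)=kM_\infty-Dk^2\int_0^sJ$. Inverting the sine transform, we obtain $z^\infty=As^{-3/2}Ye^{-Y^2/4Ds}$.

\emph{Step 4: back to the front.} Let $\tilde y=y-\sigma_0(T)$ and $R=\eps\sqrt T$. Consider $v=t^{3/2}z-A\tilde y$ for $T/2\le t\le T$ and $0\le\tilde y\le R$. For large $T$, Steps 1 and 3 give
\[
|v|\le C(1+\tilde y),\qquad |v_t-\cG v|\le C\big(\eps^2/R+e^{-\tilde y/2C_1}\big),\qquad |v|\le C\eps^2R\ \text{ at }\tilde y=R,
\]
with $C$ independent of $\eps$. By \eqref{harm} and the maximum principle,
\[
|v|\le C'\Big[2-e^{-\tilde y/2C_1}+\big(\eps^2+e^{-a(t-T/2)/R^2}\big)\tilde y\Big(2-\frac{\tilde y}R\Big)\Big].
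\]
At $t=T$ this is at most $C(1+\eps^2\tilde y)$, and $\eps$ is arbitrary.
\end{proof}

\subsection{The proof of Theorem~\ref{t:iff}}

\emph{(i) implies (iii).} Apply Proposition~\ref{p:outer} to $z=e^{\lambda\xi}n/Q$ and $\varrho=\rho$. By \eqref{U}, in the moving frame,
\begin{equation}\label{nU}
n(t,\xi+\sigma_0(t),\theta)\le C(1+\xi_+)e^{-\lambda\xi_+}.
\end{equation}
So the second part of the proposition applies, and $A>0$ since $z(t_1)>0$. Let $x_\infty=\lambda^{-1}\log A$. Every limit of $n(t+t_j,\xi+\sigma_0(t_j)+x_\infty,\theta)$ satisfies the hypotheses of Theorem~\ref{t:liou}(i), so it equals $\phi$. With \eqref{nU}, we have uniform convergence on $\xi\ge\sigma_0(t)-N$ for each $N$.

For the region behind, note that there is $\eps_0>0$ such that, for $t\ge1$, $n(t,x,\theta)\le\eps_0$ implies $\rho(t,x)\le\frac12$. This follows from compactness and the strong maximum principle. Let $k^2=1/(8b)$ and $4c_0=\sqrt{a/2}$. Let $h(s)=\sin^2(ks)$ on $[0,\pi/2k]$, extended by constants. Then $4c_0h'\le\theta h''+h/2$. We already have a lower bound for $n$ on the curve $x=ct+\sigma_0(t)$. By comparison, $n\ge\eps h(x+4c_0t)$ to the left of this curve, for some $\eps>0$ and all large $t$. Lemma~\ref{l:wake} now gives
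\begin{equation}\label{conv}
\sup_{x\ge-2c_0t}|n-\phi(x-ct-\sigma_0-x_\infty,\theta)|\to0,\qquad \sup_{|x|\le2c_0t}|n-\bar n|\le Ce^{-t/C}.
\end{equation}

\emph{(iii) implies (ii).} This is clear.

\emph{(ii) implies (i).} There is $N$ such that $\rho\le\frac12$ for $\xi\ge\sigma_0(t)+N$ and large $t$. Take a point $(t,x,\theta)$ in this region. Use the Harnack inequality, and then the sub-solution $e^{s/4}\cos((x'-x)/2\sqrt b)$ in the fixed frame. We get $n(t+s,x,\theta)\ge C^{-1}e^{s/4}n(t,x,\theta)$ for $1\le s\le(\xi-\sigma_0(t)-C)/c$. As $n$ is bounded, $\rho\le C_1e^{-(\xi-\sigma_0)/C_1}$ for $t\ge t_1$.

Let $z_l\le z$ solve $\partial_tz_l=\cG z_l-\rho z_l$ with the data $z(0)\mathbf 1_{\xi\le l}$. Let $A_l$ and $u_l$ be given by Proposition~\ref{p:outer}. For $A'<A_l$, the maximum principle on long strips gives $u_l\ge A'f_0(y)$, with $f_0$ as in \eqref{f0}. Since $u_l\le Ce^{\lambda\xi}$ uniformly in $l$, the numbers $A_l$ are bounded. By \eqref{A}, so are the integrals $\int y^*_+z_l(t_1)d\Pi$. By \eqref{test}, these are at least $e^{-Ct_1}\int y^*_+z_l(0)d\Pi$. Letting $l\to\infty$ gives (i).\qed

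\section{The higher order corrections}\label{s:exp}

We do not construct approximate solutions. Instead, we show that $n$ varies slowly in the moving frame, so that its shape is determined by its position. An exact identity then determines the position. From now on, time derivatives are taken at fixed $\xi$. We set $\gamma=\lambda-\delta\ge3\lambda/4$, with $\delta$ from Lemma~\ref{l:G}.

\subsection{The decay of the time derivatives}

\begin{lemma}\label{l:K}
Let $0<\beta<1$ and $\varpi(\xi)=(1+\xi_+)^\beta e^{-\lambda\xi_+}$. There is $C_0$ with the following property. If $R\ge C_0$, $\xi_0\le0$, and $w$ is smooth on $\cB=[-C_0R^2,0]\times[\xi_0-C_0,R]\times\Theta$ and satisfies the Neumann conditions, then
\[
\sup_{t=0,\ \xi_0\le\xi\le R}\frac{|w|}\varpi\le\frac12\sup_\cB\frac{|w|}\varpi+C_0\sup_{\cB\cap\{\xi=R\}}\frac{|w|}\varpi+C_0\sup_\cB\frac{(1+\xi_+)^2|w_t-\cT w|}\varpi .
\]
\end{lemma}

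\begin{proof}
Suppose that $w_j$ violates this with $C_0=j$, and normalize $\sup_\cB|w_j|/\varpi=1$. Then the left side exceeds $\frac12$, and the last two suprema are at most $1/j$. Let $\cB'$ be the part of $\cB$ where $t\ge-jR^2/2$ and $\xi\ge\xi_0$. For each $N$, we have $w_j\to0$ uniformly on $\cB'\cap\{\xi\le N\}$. Otherwise, translates of $w_j$ would converge to a non-zero ancient solution. This is excluded by Theorem~\ref{t:liou}(ii) if the offending points have bounded $\xi$, and by Lemma~\ref{l:wake} if they tend to $-\infty$.

Let $v=e^{\lambda\xi}w_j/Q$ and $y_0=1+\|\chi\|_\infty$. As $\phi$ decays exponentially, it follows that $|v_t-\cG v|\le o(1)y^{\beta-2}$ on $\cB'\cap\{y\ge y_0\}$. Also $|v|\le o(1)y^\beta$ on the two sides of this set. Since $-\cG y^\beta\ge a\beta(1-\beta)y^{\beta-2}$, the maximum principle gives
\[
|v|\le\big(o(1)+Ce^{-(t+jR^2/2)/(CR^2)}\big)y^\beta .
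\]
At $t=0$, this is a contradiction.
\end{proof}

\begin{prop}\label{p:sym}
Assume \eqref{mom} with $m=1$. For all $j,k\ge0$ and $\eps>0$,
\[
|\partial_t^j\partial_\xi^kn|\le Ct^{-j+\eps}e^{-\gamma(\xi-\sigma_0(t))_+}\qquad\text{for }t\ge3,\ x\ge-c_0t .
\]
\end{prop}

\begin{proof}
By \eqref{reg} and \eqref{nU}, these bounds hold without the factor $t^{-j+\eps}$. By interpolation in $\xi$, it is enough to treat $k=0$. We use induction on $j$, and prove the bound on $x\ge-c't$ for every $c'<2c_0$.

Fix a large $T$, translate $\xi$ by $\sigma_0(T)+x_\infty$, and let $R=T^{1/2-\eps}$. We work at times $T-T^{1-\eps}\le t\le T$, over which $\sigma_0$ varies by $o(1)$. The function $w=\partial_t^jn$ satisfies
\[
w_t-\cT w=-(\rho-\rho_\phi)w-(n-\phi)W-\sum_{0<i<j}\binom ji\partial_t^in\,\partial_t^{j-i}\rho .
\]
By \eqref{nU} and \eqref{conv}, $(1+\xi_+)^2|n-\phi|=o(1)$. By induction, the sum is $O(T^{-j+\eps}e^{-2\gamma\xi_+})$.

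For $|\xi-R|\le R/2$, the function $z=e^{\lambda\xi}n/Q$ is $O(R)$, while $\rho z$ and its time derivatives are smaller than any power of $T$. After subtracting a negligible Duhamel term, \eqref{holder} gives $|w|/\varpi\le CR^{1-\beta-2j}$ at $\xi=R$.

We now apply Lemma~\ref{l:K} on $\lceil\log^2T\rceil$ nested boxes, starting from the bound $|w|/\varpi\le CR$. The $o(1)$ terms change the factor $\frac12$ into $\frac34$ at worst. In total we lose $O(R^2\log^2T)$ in time and $O(\log^2T)$ on the left, which the choice of $R$ and the freedom in $c'$ allow. At $t=T$ we obtain
\[
|w|\le C\big(R^{1-\beta-2j}+T^{-j+\eps}\big)\varpi\qquad\text{for }\xi\le R .
\]
Take $\beta$ close to $1$ and $\eps$ small. For $\xi\ge R$ the claim follows from \eqref{reg} and \eqref{nU}, since $\gamma<\lambda$.
\end{proof}

\subsection{The position determines the shape}

Let $\cX$ be the space of continuous functions with $\|w\|=\sup e^{\gamma\xi_+}|w|<\infty$, and let
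\[
\ell(w)=\iint(\rho_\phi w+\phi W)e^{\lambda\xi}Q\,d\xi d\theta .
\]

\begin{lemma}\label{l:ell}
If $w,\cT w\in\cX$, then $\|w\|+\|w_\xi\|\le C(\|\cT w\|+|\ell(w)|)$.
\end{lemma}

\begin{proof}
By elliptic estimates, it suffices to bound $\|w\|$. Suppose that $\|w_j\|=1$, while $\|\cT w_j\|+|\ell(w_j)|\to0$. Let $w$ be a locally uniform limit and $v=e^{\lambda\xi}w/Q$. Then $\cG v$ decays exponentially and $\int\cG v\,d\Pi=\ell(w)=0$. So $v$ is bounded by Lemma~\ref{l:G}, and $w=0$ by Theorem~\ref{t:liou}(ii). Together with Lemma~\ref{l:wake}, this shows that $w_j\to0$ uniformly on each half-line $\xi\le N$. Hence $v_j=e^{\lambda\xi}w_j/Q$ satisfies $\sup e^{-\delta\xi}|\cG v_j|\to0$. Lemma~\ref{l:G} gives $\|w_j\|\to0$, a contradiction.
\end{proof}

For a function $f$ of large $t$, with values in a Banach space, we write $f=\cO(t^{-\alpha})$ if
\[
\|\partial_t^jf\|\le C_{j,\eps}t^{-\alpha-j+\eps}\quad\text{for all }j\ge0,\ \eps>0 .
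\]
If $f=\cO(1)$ is known, interpolation shows that it suffices to check $j=0$. We write $f\in\cP_\alpha$ if $f$ is $\cO(t^{-\alpha})$ plus a finite combination of the functions $t^{-j/2}\log^mt$, with $j,m\ge0$.

For small complex $k$, with $|k|\le\lambda/6$, define
\[
F(t,k)=\iint\rho n\,e^{(\lambda+k)\xi}Q_{\lambda+k},\qquad N(k,w)=\iint(\rho_\phi+W)(\phi+w)e^{(\lambda+k)\xi}Q_{\lambda+k}.
\]
Both are holomorphic in $k$. We define the position $X(t)=ct+\sigma(t)$ by
\[
F(t,0)=N(0,0)e^{\lambda\sigma(t)} .
\]
Let $\zeta$ be smooth, equal to $0$ on $(-\infty,-c_0]$ and to $1$ on $[-c_0/2,\infty)$, and set
\[
w(t,\xi,\theta)=\zeta\Big(\frac{\xi+X(t)}t\Big)\big[n(t,\xi+\sigma(t),\theta)-\phi(\xi,\theta)\big].
\]
By \eqref{nU}, \eqref{conv} and Proposition~\ref{p:sym}, we have $\sigma-\sigma_0\to x_\infty$ and $\|w\|\to0$, and the functions $\sigma-\sigma_0$, $w$, $w_\xi$ are $\cO(1)$. The cut-off causes only exponentially small errors. Up to terms that are $\cO(t^{-\alpha})$ for every $\alpha$,
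\begin{gather}
\cT w=w_t-\dot\sigma(\phi+w)_\xi+wW,\qquad \ell(w)=-\iint wWe^{\lambda\xi}Q,\label{slave}\\
F(t,k)=e^{(\lambda+k)\sigma}N(k,w).\label{FN}
\end{gather}
Apply Lemma~\ref{l:ell} to \eqref{slave} and absorb the quadratic terms. This gives $w,w_\xi=\cO(t^{-1})$. We will prove by induction that, for $\alpha=0,\frac12,1,\dots$,
\begin{equation}\label{H}
\sigma-\sigma_0,\ w,\ w_\xi\in\cP_\alpha .
\end{equation}
We know this for $\alpha=0$. If it holds for some $\alpha$, then the right sides in \eqref{slave} belong to $\cP_{\alpha+1}$. By Lemma~\ref{l:ell}, the map $(\cT,\ell)$ has closed range in $\cX\times\R$ and a bounded inverse on that range. The coefficients in the expansion of a function with values in a closed subspace lie in that subspace, as one sees by passing to the quotient. Therefore $w,w_\xi\in\cP_{\alpha+1}$. It remains to improve the expansion of $\sigma$.

\subsection{An identity for the position}

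For small $k<0$, the quantity $u(t)=\iint ne^{(\lambda+k)\xi}Q_{\lambda+k}$ is bounded and solves $u'=\omega(k)u-F(t,k)$. Hence, for a fixed large $t_0$,
\begin{equation}\label{bbd}
\int_{t_0}^\infty e^{-\omega(k)t}F(t,k)\,dt=G(k):=e^{-\omega(k)t_0}\iint n(t_0,\cdot)e^{(\lambda+k)\xi}Q_{\lambda+k}.
\end{equation}
This is the analogue for \eqref{toads} of the relation that was used in~\cite{BBD1,BBD2} to predict \eqref{kpp}; see also~\cite{Brunet}. The moments \eqref{mom} remain finite at time $t_0$, by comparison with the linear equation. So, near $0$, $G$ is holomorphic for $\operatorname{Re}k<0$ and smooth up to $\operatorname{Re}k=0$.

The derivative bounds of Proposition~\ref{p:sym} make it possible to invert \eqref{bbd}. Write $\hat f(s)=\int_{t_0}^\infty e^{-st}f\,dt$, and consider $s=i\tau$ with $\tau\ne0$ real and small. A function of $s$ is $\cO(s^\alpha)$ if its $j$-th derivative is $O(|\tau|^{\alpha-j-\eps})$ for all $j\ge0$ and $\eps>0$. It is in $\hat\cP_\alpha$ if it is $\cO(s^\alpha)$ plus a finite combination of $1$ and the functions $s^{j/2}\log^ms$, with $j\ge1$ and $m\ge0$.

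\begin{lemma}\label{l:taub}
Let $f=\cO(t^{-5/4})$ and $\alpha>0$. Then $tf\in\cP_\alpha$ if and only if $\hat f\in\hat\cP_\alpha$.
\end{lemma}

\begin{proof}
We have the identity, in which the poles on the right cancel,
\begin{equation}\label{gamma}
\int_{t_0}^\infty e^{-st}t^{-1-\nu}dt=\Gamma(-\nu)s^\nu+\sum_{l\ge0}\frac{(-s)^lt_0^{l-\nu}}{l!\,(\nu-l)} .
\end{equation}
Differentiate it in $\nu$ at $j/2$. Modulo entire functions, the transform of $t^{-1-j/2}\log^mt$ is $s^{j/2}$ times a polynomial in $\log s$. Its degree is exactly $m$ for odd $j$, and $m+1$ for even $j$. Thus the finite sums correspond to each other, and only the remainders need attention.

If $f=\cO(t^{-1-\alpha})$ and $j>\alpha$, split the Fourier integral of $t^jf$ smoothly at $t=1/|\tau|$, and integrate by parts in the outer piece. This gives $\partial_\tau^j\hat f=O(|\tau|^{\alpha-j-\eps})$. So $\hat f$ is a polynomial plus $\cO(s^\alpha)$.

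Conversely, suppose that $\hat f$ has this form. Modify $f$ on a bounded interval to make it smooth on $\R$, which adds an entire function to $\hat f$. Away from $\tau=0$, $\hat f$ then decreases rapidly with all its derivatives. Hence only the $\cO(s^\alpha)$ term matters in the Fourier inversion formula. Splitting it at $|\tau|=1/t$ in the same way gives $f=\cO(t^{-1-\alpha})$.
\end{proof}

Let $k(r)=-r/\sqrt D+O(r^2)$ be the holomorphic solution of $\omega(k(r))=r^2$. Expand
\[
F(t,k(r))=\sum_{j<J}r^jF_j(t)+r^J\tilde F(t,r).
\]
By \eqref{FN}, $\tilde F$ is holomorphic in $r$ and is $\cO(t^{-5/4})$ uniformly for small $r$. Put $r=\sqrt s$ in \eqref{bbd}. The identity extends analytically from small $s>0$ to a half-disc in $\operatorname{Re}s>0$, and by continuity to $s=i\tau$. By the estimate in the proof of Lemma~\ref{l:taub}, the transform of $\tilde F$ is $\cO(1)$. So
\[
\hat F_0(s)=G(k(\sqrt s))-\sum_{1\le j<J}s^{j/2}\hat F_j(s)+\cO(s^{J/2}).
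\]
The first term on the right has an expansion to all orders in powers of $\sqrt s$.

Assume \eqref{H}. By \eqref{FN}, $t^{3/2}F_j\in\cP_\alpha$ for each $j$, so $\hat F_j\in\hat\cP_{\alpha+1/2}$. Taking $J$ large, we get $\hat F_0\in\hat\cP_{\alpha+1}$. By Lemma~\ref{l:taub},
\[
N(0,0)e^{\lambda(\sigma-\sigma_0)}=t^{3/2}F_0\in\cP_{\alpha+1/2}.
\]
This function has a positive limit, so $\sigma-\sigma_0\in\cP_{\alpha+1/2}$. The induction is complete.

\subsection{The coefficients, and the proofs of Theorems~\ref{t:main} and~\ref{t:rate}}

By \eqref{slave} and \eqref{H}, $w=\phi_1/t+\cO(t^{-3/2})$, where
\begin{equation}\label{phi1}
\cT\phi_1=\frac3{2\lambda}\phi_\xi,\qquad \ell(\phi_1)=0 .
\end{equation}
These equations determine $\phi_1\in\cX$ by Lemma~\ref{l:ell}, and \eqref{shape} is proved. Next, write
\[
\sigma=\sigma_0+x_\infty+p_1t^{-1/2}+p_2t^{-1}+\cO(t^{-3/2}),
\]
where $p_1$ and $p_2$ are polynomials in $\log t$. We identify them by the computation of~\cite{BBD1}. With $\nu=3k/(2\lambda)$, \eqref{FN} gives
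\[
\frac{F(t,k)}{e^{(\lambda+k)x_\infty}N(k,0)}=\frac1{t^{3/2+\nu}}+\frac{(\lambda+k)p_1}{t^{2+\nu}}+\frac{(\lambda+k)p_2+\frac12(\lambda+k)^2p_1^2+C(k)}{t^{5/2+\nu}}+\cdots,
\]
with $C(k)$ holomorphic. By \eqref{bbd}, the transform of this function at $s=r^2$ and $k=k(r)$ has an expansion in $r$ with no logarithms. Each Taylor coefficient in $r$ of the omitted terms is $\cO(t^{-3})$, so they produce no logarithm before the order $r^4$.

We use \eqref{gamma}. At the order $r^2$, the first term produces only the first power of $\log s$. Hence $p_1$ is a constant. The logarithmic part of the transform of the first two terms is then $(s^\nu-1)\Lambda$, where
\[
\Lambda=r\,\Gamma(-\tfrac12-\nu)+(\lambda+k)p_1r^2\,\Gamma(-1-\nu).
\]
Let $\gamma_E$ be Euler's constant. Up to relative errors $O(\nu^2)$,
\begin{gather*}
\Gamma(-\tfrac12-\nu)=-2\sqrt\pi\big(1-(2-\gamma_E-2\log2)\nu\big),\qquad \Gamma(-1-\nu)=\frac{1+(\gamma_E-1)\nu}\nu,\\
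r=-\frac{2\lambda\sqrt D}3\,\nu\Big(1+\frac{\lambda\mu'''(\lambda)}{18D}\nu\Big).
\end{gather*}
The absence of $r^2\log s$ forces $p_1=-3\sqrt\pi/(\lambda^2\sqrt D)$. With this value,
\[
\Lambda=2\sqrt\pi\,r\nu\Big(\frac53-2\log2+\frac{\lambda\mu'''(\lambda)}{18D}\Big)+O(r^3),\qquad
(s^\nu-1)\Lambda=\frac{4\sqrt\pi}3\lambda B\,r^3\log s+O(|r|^{4-\eps}).
\]
This must cancel against the term $\lambda p_2t^{-5/2}$. The logarithmic part of the transform of $t^{-5/2}\log t$ is $-\frac{4\sqrt\pi}3r^3\log s$. Therefore $p_2=B\log t+x_1$, and Theorem~\ref{t:main} is proved.\qed

\medskip
For Theorem~\ref{t:rate}, note that $\sup_{\xi\ge0,\theta}|\phi(\xi-h,\theta)-\phi(\xi,\theta)|\ge\min\{|h|,1\}/C$. By \eqref{shape}, the infimum may therefore be restricted to the shifts $X(t)+\eta/t$ with $\eta$ bounded. So the limit exists and equals $C_*=\min_\eta\|\phi_1+\eta\phi_\xi\|_\infty$. It is positive, because $\cT\phi_\xi=0$ while $\cT\phi_1\neq0$ by \eqref{phi1}.\qed

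\section{The proof of Proposition~\ref{p:weight}}\label{s:weight}

Here $b>|\Theta|\ge64$. We write $\rho=\rho_\phi$ and $m=0.251$. We look for a super-solution of $\cA^*\Psi+\rho(m-\Psi)=0$, where $\cA^*$ is the adjoint for the Lebesgue measure. The choice $\Psi=Q$ fails only for the slow traits, where $Q<m$. We correct it by a product $u(\xi)h(\theta)$, in which $u$ solves an equation with a frozen trait $\theta_1$.

\subsection{The choice of the frozen trait}

Let $l=\lambda^{-2/3}$, $s=(b-\theta)/l$ and $s_0=(b-\theta_0)/l$, so that $Q_{ss}=(s-s_0)Q$. Let $-s_A$ be the largest zero of $\Ai'$, and let $Q_A(s)=\Ai(s-s_A)/\Ai(-s_A)$. To five decimals~\cite[Section 10.4]{AbS},
\[
s_A=1.01879,\qquad \Ai(-s_A)=0.53566,\qquad \Ai(1)=0.13529,\qquad \Ai'(1)=-0.15915 .
\]
The Wronskian $Q_sQ_A-QQ_A'$ vanishes at $s=0$, is positive at $\theta=a$, and has derivative $(s_A-s_0)QQ_A$. Hence $s_0<s_A$ and $Q\ge Q_A$. The function $Q_A$ is concave on $[0,s_A]$ and convex afterwards. Using its tangent at $s_A+1$, we find
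\begin{equation}\label{Qlow}
Q\ge0.85-0.3s .
\end{equation}

By \eqref{spec}, $l^3=2\theta_*-\theta_0$, so $|l^3-b|\le1.02\,l$. As $b\ge64$, this implies $l<0.064\,b$ and $0.93\,b\le l^3\le1.07\,b$. Set $d=1.95\,l$ and $\theta_1=b-d$. The point $\theta_1$ need not lie in $\Theta$. We have
\[
\theta_1<\theta_0,\qquad d\le b/8,\qquad d^3\le8b .
\]
The polynomial $P(\kappa)=\theta_1\kappa^2-c\kappa+1$ has $P(\lambda)=\lambda^2(\theta_1-\theta_0)<0$, so it has roots $\kappa_-<\lambda<\kappa_+$. By \eqref{spec},
\[
P(\kappa)=b(\kappa-\lambda)^2-d\kappa^2+\lambda(2\kappa-\lambda)(b-\theta_*)+\lambda^2(\theta_*-\theta_0).
\]
For $\kappa\ge\lambda/2$ this is at least $b[(\kappa-\lambda)^2-\kappa^2/8]$. Thus $\kappa_-\ge0.738\lambda$ and $\kappa_+\le1.547\lambda$. With $p=0.6/\sqrt b$, we obtain
\begin{equation}\label{roots}
\kappa_-^2d^3\ge4,\qquad |\kappa_\pm-\lambda|\le p,\qquad \theta_1(\kappa_+-\kappa_-)\le\sqrt b,\qquad p^2b+pc\le2 .
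\end{equation}

\subsection{The spatial factor}

Let $0\le u(\xi)\le1$ be such that $U=e^{\lambda\xi}u$ solves
\[
\theta_1U''-cU'+U=-f,\qquad f=e^{\lambda\xi}\rho(1-u).
\]
It exists because $u=0$ is a sub-solution and $u=1$ is a super-solution. No non-zero solution of the homogeneous equation is $O(e^{\lambda\xi})$ on $\R$, so
\[
U=\frac{\min\{e^{\kappa_-\xi},e^{\kappa_+\xi}\}}{\theta_1(\kappa_+-\kappa_-)}*f .
\]
It follows that $u$ decays exponentially at $+\infty$, and that
\begin{equation}\label{u}
U''\ge\kappa_-^2U-f/\theta_1,\qquad |u'|\le pu,\qquad e^{-p|\cdot|}*[\rho(1-u)]\le\sqrt b\,u .
\end{equation}

We also need to bound $\rho$ by $u$. Apply \eqref{duh} to the wave with $\kappa=3$, and note that $\rho(4-\rho)_+\le4\rho(1-u)+4u$. By \eqref{roots},
\[
H_{bs}(\xi+cs)\le(4\pi bs)^{-1/2}e^{2s-p|\xi|},\qquad \int H_{bs}(\xi+cs)e^{p|\xi|}d\xi\le2e^{2s}.
\]
As $|\Theta|\ge64$, we have $K(s)\le\sqrt b\,(\frac14+2.13s^{-1/4})$. With \eqref{u}, this gives
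\begin{equation}\label{rhou}
\rho\le4u\int_0^\infty e^{-s}K(s)\Big(\frac1{\sqrt{4\pi s}}+2\Big)ds\le40\sqrt b\,u .
\end{equation}

\subsection{The super-solution}

Set
\[
\eta=\frac{\theta_1-\theta}d\ge-1,\qquad h(\theta)=0.585\Big(\eta+\frac{\eta^4}4\Big),\qquad \Psi_0=Q+uh .
\]
The function $h$ has the sign of $\theta_1-\theta$, so $h\ge\theta h/\theta_1$. Also $h'(b)=0$ and $h'(a)\le0$, which are the boundary inequalities required of a super-solution. Since $\cA^*Q=0$, \eqref{u} gives
\[
e^{\lambda\xi}\cA^*\Psi_0=Uh''+(\theta-\theta_1)hU''-hf\le U\big(h''-\kappa_-^2(\theta_1-\theta)h\big)-\frac\theta{\theta_1}hf .
\]
By \eqref{roots}, the bracket is at most $-0.585\,d^{-2}(\eta^2+\eta^5)$. Therefore
\begin{equation}\label{final}
\cA^*\Psi_0+\rho(m-\Psi_0)\le-\frac{0.585\,\eta_+^5}{d^2}\,u+\rho\Big(m-Q-\frac\theta{\theta_1}h\Big).
\end{equation}
We check that the right side is non-positive, using $d\le\theta_1/7$.
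\begin{itemize}
\item If $|\eta|\le1$, then \eqref{Qlow} reads $Q\ge0.265-0.585\eta$, while
\[
\frac\theta{\theta_1}h\ge0.585\Big(\eta-\frac{\eta^2}7+\frac{3\eta^4}{14}\Big)\ge0.585\Big(\eta-\frac1{42}\Big).
\]
The sum exceeds $0.251$.
\item If $\eta\ge1$ and $\theta\ge\theta_1/2$, then $\theta h/\theta_1\ge0.36$.
\item If $\theta_1/50\le\theta\le\theta_1/2$, then $\eta\ge3.5$, so $h\ge23$ and $\theta h/\theta_1\ge0.46$.
\item If $\theta\le\theta_1/50$, then $\eta\ge0.85\,b/d$. Hence
\[
0.585\,\eta^5/d^2\ge b^5/(4d^7)\ge b^{8/3}/512\ge16\sqrt b .
\]
By \eqref{rhou}, the first term in \eqref{final} is at most $-m\rho$.
\end{itemize}

Finally, let $\Psi=\min\{\Psi_0,1\}$. For $\theta\ge\theta_1$ we have $m\le\Psi_0\le Q\le1$, so $\Psi=\Psi_0$ there. For $\theta<\theta_0$ the constant $1$ is a super-solution too, because $V<0$. These two regions overlap and cover $\Theta$, so $\Psi$ is a weak super-solution. For $\theta\le\theta_1$ we have $\Psi\ge Q(a)>0$. The exponential decay of $\Psi-Q$ and $\Psi_\xi$ follows from that of $u$ and $u'$.\qed

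\end{document}
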